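\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{algorithmic,algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\skel}{\mathbb S}
\newcommand{\cP}{\mathcal P}

\begin{document}

\begin{frontmatter}

\title{On Edge Weights, Independence and the Factorization of the Strong Product of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connected digraphs factor uniquely into primes with respect to the strong
product, and Hellmuth and Marc showed that the factors can be found in
polynomial time. Their proof builds a Cartesian skeleton from five
dispensability conditions, factors it with respect to the Cartesian product,
and recombines the resulting factors in two rounds.

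We give a short, self-contained proof of their theorem. A multiplicative edge
weight replaces the five conditions by one. Distances in the resulting skeleton
provide vertex labels, and the non-complete prime factors correspond to the
finest partition of these labels into groups that are independent on a random
edge or loop. No Cartesian factorization is computed, and the uniqueness of the
prime factors follows from the same argument. The algorithm factors every
connected digraph $(V,E)$ in $O(|V||E|\log^2|V|)$ time.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Two basic questions about a graph product are whether the \emph{prime factor
decomposition} (\emph{PFD}) is unique and whether it can be computed
efficiently. The books \cite{HIK,IK} give an account of both.

For the strong product of connected undirected graphs, uniqueness is due to
D\"orfler and Imrich \cite{DI} and McKenzie \cite{McK}. Feigenbaum and
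Sch\"affer \cite{FS} found the first polynomial-time algorithm. It passes to a
spanning subgraph, the \emph{Cartesian skeleton}, which is then factored with
respect to the Cartesian product. Hammack and Imrich \cite{HI09} described such
a skeleton by inclusions between neighborhoods, and later obtained faster
algorithms \cite{HI14}.

For connected digraphs, uniqueness is again covered by \cite{McK}. The
algorithmic question was settled by Hellmuth and Marc \cite{HM}, who compute the
PFD of a connected digraph $G=(V,E)$ of maximum degree $\Delta$ in
\begin{equation}\label{eq:old}
O\bigl(|V|^2(\log_2|V|)^2\Delta+|E|\Delta^3\bigr)
\end{equation}
time. Inclusions between out-neighborhoods need not agree with those between
in-neighborhoods. Their skeleton therefore needs five dispensability
conditions, and both its product formula and its connectedness require long case
distinctions. The skeleton is factored by Feigenbaum's algorithm \cite{Fei}, and
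two searches through subsets of factors, justified by analogy with
\cite[Section 24.3]{HIK}, complete the procedure. More recently, Rao, Wang and
Xia \cite{RWX} proved a product formula for an inclusion-based skeleton of
direct products of digraphs, assuming that distinct vertices differ in both
their out- and their in-neighborhoods.

In this article we reprove the theorem of Hellmuth and Marc from first
principles, with the running time $O(|V||E|\log^2|V|)$. This is at most the
first term of \eqref{eq:old}, because $|E|\le|V|\Delta$. The proof has three
steps. First, we compare neighborhoods by a number that is multiplicative over
the factors. A non-Cartesian edge is then lighter than the two Cartesian edges
that bypass it, and this gives a skeleton at once. Second, differences of
distances in the skeleton give vertex labels, each of which depends on only one
factor. Third, we evaluate the labels at the ends of a random edge or loop.
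Labels of different factors are independent, while the labels of a prime factor
cannot be split into two independent groups. A single loop finds this partition.
The argument uses neither Cartesian factorization nor McKenzie's theorem, and it
reproves the latter for finite connected digraphs.

Several ingredients have a history. The skeleton strategy and the treatment of
vertices with equal neighborhoods, including the use of greatest common
divisors, follow \cite{FS,HI09,HM,IK}. Our weight is built from the cosine
similarity of sets \cite{SM}, and our deletion rule is a directed form of the one
defining Toussaint's relative neighborhood graph \cite{Tou}. The distance
differences are those behind the embedding of Graham and Winkler \cite{GW}, and
their restriction to a spanning tree appears in Feder's work \cite{Fed}. Aprile
et al.\ \cite{ACF} recognize products of matrices by the independence of the
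entries of a random column, and Lemma \ref{lem:split} adapts their argument to
digraphs. For the related factorization of database relations see \cite{OKA}.
What we add is the use of a multiplicative weight to define the skeleton, and the
reduction of the PFD to independence tests. No result of these works is used in
the proofs.

\section{Preliminaries}

\subsection{Basic Notation}

Digraphs $G=(V,E)$ are finite and nonempty and have no loops or multiple edges.
The edges $xy$ and $yx$ may both be present. It is convenient to put the loops
back: we write $x\to y$ if $x=y$ or $xy\in E$, and set
\[
R(G)=\{(x,y)\mid x\to y\},\qquad N^+[x]=\{y\mid x\to y\},\qquad
N^-[x]=\{y\mid y\to x\}.
\]
Connectedness, components, distances and spanning trees always refer to the
underlying undirected graph. By $\Delta$ we denote the largest sum of the in- and
out-degree of a vertex. The \emph{complete graph} $K_\ell$ has $\ell$ vertices
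and satisfies $x\to y$ for all $x,y$.

\subsection{Products and Prime Factors}

The \emph{strong product} $H_1\boxtimes\dots\boxtimes H_s$ has vertex set
$\prod_tV(H_t)$, and $u\to v$ holds in it if and only if $u_t\to v_t$ for every
$t$. In other words,
\begin{equation}\label{eq:prod}
R(H_1\boxtimes\dots\boxtimes H_s)=\prod_tR(H_t)
\qquad\text{and}\qquad N^\pm[v]=\prod_tN^\pm[v_t].
\end{equation}
An edge is \emph{Cartesian} if its ends differ in exactly one coordinate. These
edges form the \emph{Cartesian product} $H_1\Box\cdots\Box H_s$. Distance in a
Cartesian product is the sum of the distances in the factors, since every step
moves one coordinate and the coordinates can be moved one after another. The
factors of a connected product are connected, as one sees by projecting walks.

A digraph is \emph{prime} if it has at least two vertices and is not isomorphic
to a strong product of two digraphs with at least two vertices each. A \emph{PFD}
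is a representation as a strong product of primes. By induction on $|V|$, every
digraph with at least two vertices has one.

\subsection{The Relation $S$, Quotients and Blow-ups}

Vertices $x,y$ are in relation $S$, written $x\sim y$, if $N^+[x]=N^+[y]$ and
$N^-[x]=N^-[y]$. In that case $x\to y$, since $y\in N^+[y]$. The class of $x$ is
$S(x)$, and a digraph is \emph{thin} if all its classes are singletons.

For a map $f$ defined on $V(G)$, the \emph{quotient} $G/f$ has the values of $f$
as vertices, and $R(G/f)=\{(f(u),f(v))\mid u\to v\}$. It is connected if $G$ is.
The map $v\mapsto S(v)$ gives the quotient $G/S$. In the other direction, let
$\mu$ assign a positive integer to every vertex of a digraph $Q$. The
\emph{blow-up} $Q[\mu]$ has the vertices $(a,i)$ with $a\in V(Q)$ and
$1\le i\le\mu(a)$, where $(a,i)\to(b,j)$ if and only if $a\to b$.

\begin{lem}\label{lem:S}
\begin{enumerate}[(a)]
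\item The quotient $G/S$ is thin, and $G\cong(G/S)[\mu]$, where $\mu$ gives the
  sizes of the classes.
\item In $G=H_1\boxtimes\dots\boxtimes H_s$ we have $u\sim v$ if and only if
  $u_t\sim v_t$ for all $t$. Thus products of thin digraphs are thin, and
  $S(v)\mapsto(S(v_t))_t$ identifies $G/S$ with
  $H_1/S\boxtimes\dots\boxtimes H_s/S$.
\item $A[\alpha]\boxtimes B[\beta]\cong(A\boxtimes B)[\mu]$, where
  $\mu(a,b)=\alpha(a)\beta(b)$. In particular,
  $K_\ell\boxtimes B[\beta]\cong B[\ell\beta]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $u\to v$, $u\sim u'$ and $v\sim v'$, then $u'\to v$ and hence $u'\to v'$.
So $u\to v$ is equivalent to $S(u)\to S(v)$, which gives the isomorphism. It also
shows that neighborhoods in $G$ are the preimages of those in $G/S$. Two classes
with the same neighborhoods in $G/S$ therefore coincide.

(b) Products of nonempty sets are equal only if they are equal factor by factor.
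Now apply \eqref{eq:prod}.

(c) Both digraphs have $\alpha(a)\beta(b)$ vertices over each pair $(a,b)$. In
both, the relation $\to$ holds from a vertex over $(a,b)$ to a vertex over
$(a',b')$ exactly when $a\to a'$ and $b\to b'$. For the last claim take $A=K_1$.
\end{proof}

\section{Edge Weights and the Cartesian Skeleton}\label{sec:skel}

In this section we define a skeleton, prove the product formula and
connectedness, and derive the vertex labels. For vertices with $x\to y$ in a
digraph $G$, define the \emph{weight}
\[
w_G(x,y)=\frac{|N^+[x]\cap N^+[y]|^2}{|N^+[x]|\,|N^+[y]|}\cdot
         \frac{|N^-[x]\cap N^-[y]|^2}{|N^-[x]|\,|N^-[y]|}.
\]
We omit the index when the digraph is clear. The first intersection contains $y$
and the second contains $x$. Moreover, nonempty sets satisfy
$|X\cap Y|^2\le|X||Y|$, with equality only for $X=Y$. Hence
\begin{equation}\label{eq:w1}
0<w(x,y)\le1,\qquad\text{and}\qquad w(x,y)=1\iff x\sim y.
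\end{equation}
By \eqref{eq:prod}, each cardinality in the definition is multiplicative over the
factors of a strong product, so
\begin{equation}\label{eq:w2}
w_{H\boxtimes K}\bigl((h,k),(h',k')\bigr)=w_H(h,h')\,w_K(k,k').
\end{equation}

\begin{defi}
An edge $xy$ of $G$ is \emph{dispensable} if there is a vertex $z$, called a
\emph{witness}, with
\[
x\to z\to y,\qquad w(x,z)>w(x,y)\qquad\text{and}\qquad w(z,y)>w(x,y).
\]
The \emph{Cartesian skeleton} $\skel(G)$ is the spanning subgraph formed by the
edges that are not dispensable.
\end{defi}

The strict inequalities force $z\notin\{x,y\}$. The rule is clearly invariant
under isomorphisms. We do not claim that it selects the same edges as the rule of
\cite{HM}, but it has the same two essential properties.

\begin{prop}\label{prop:product}
For thin digraphs $H$ and $K$ we have $\skel(H\boxtimes K)=\skel(H)\Box\skel(K)$.
\end{prop}

\begin{proof}
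Consider an edge from $x=(h,k)$ to $y=(h',k')$. Suppose that $h\ne h'$ and
$k\ne k'$, and put $z=(h',k)$. Then $x\to z\to y$. By thinness,
$w(x,z)=w_H(h,h')$ and $w(z,y)=w_K(k,k')$ lie strictly between $0$ and $1$. Their
product $w(x,y)$ is smaller than either of them, so $xy$ is dispensable.

Otherwise we may assume by symmetry that $k=k'$, so that $w(x,y)=w_H(h,h')$. If
$p$ is a witness for $hh'$, then $(p,k)$ is a witness for $xy$, with the same
three weights. Conversely, if $z=(p,q)$ is a witness for $xy$, then
$h\to p\to h'$, and \eqref{eq:w1} and \eqref{eq:w2} give $w_H(h,p)\ge w(x,z)$ and
$w_H(p,h')\ge w(z,y)$. So $p$ is a witness for $hh'$. Thus $xy$ is dispensable
exactly when $hh'$ is.
\end{proof}

\begin{prop}\label{prop:connected}
The skeleton of a connected digraph is connected.
\end{prop}

\begin{proof}
If not, choose an edge $xy$ of largest weight among those joining different
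components of the skeleton. It is dispensable, with some witness $z$. The edges
$xz$ and $zy$ are heavier, so neither joins different components. Hence $x$, $z$
and $y$ lie in one component, a contradiction.
\end{proof}

From now on, $G=(V,E)$ is a connected digraph with at least two vertices. It need
not be thin. Let $d$ be the distance in the connected digraph $\skel(G/S)$, and
let $T$ be the edge set of a spanning tree of $\skel(G/S)$. With each edge
$e=ab\in T$ we associate the \emph{label}
\[
\varphi_e\colon V\to\{-1,0,1\},\qquad \varphi_e(v)=d(S(v),a)-d(S(v),b).
\]
No label is constant, since $\varphi_e$ is $-1$ on the class $a$ and $1$ on the
class $b$. For $J\subseteq T$ we write $\varphi_J(v)=(\varphi_e(v))_{e\in J}$.
The labels are defined without reference to a factorization, and yet they respect
every factorization.

\begin{lem}\label{lem:labels}
Let $G=H_1\boxtimes\dots\boxtimes H_s$. Then $T$ is the disjoint union of
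possibly empty sets $T_1,\dots,T_s$ such that, for all $t$ and all $u,v\in V$,
\[
\varphi_{T_t}(u)=\varphi_{T_t}(v)\iff u_t\sim v_t.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:S} and repeated use of Proposition \ref{prop:product} give
$\skel(G/S)=\skel(H_1/S)\Box\cdots\Box\skel(H_s/S)$. So the ends of each edge of
$T$ differ in exactly one coordinate. Let $T_t$ consist of the edges for which
this coordinate is $t$, and let $d_t$ be the distance in $\skel(H_t/S)$. Since
distances add over the coordinates, every $e=ab\in T_t$ satisfies
\[
\varphi_e(v)=d_t(S(v_t),a_t)-d_t(S(v_t),b_t).
\]
This depends only on $S(v_t)$, which proves ``$\Leftarrow$''.

Now let $\varphi_{T_t}(u)=\varphi_{T_t}(v)$, and obtain $u'$ from $u$ by
replacing $u_t$ with $v_t$. By ``$\Leftarrow$'', we have
$\varphi_e(u')=\varphi_e(v)=\varphi_e(u)$ for $e\in T_t$, and
$\varphi_e(u')=\varphi_e(u)$ for all other $e\in T$. Consequently the function
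$a\mapsto d(S(u),a)-d(S(u'),a)$ takes the same value at both ends of every edge
of the spanning tree, and so it is constant. Its values at $S(u)$ and $S(u')$ are
$-d(S(u),S(u'))$ and $d(S(u),S(u'))$. Hence $u\sim u'$, and $u_t\sim v_t$ by
Lemma \ref{lem:S}(b).
\end{proof}

\section{Algorithms}

It remains to find the sets $T_t$ of a PFD and to rebuild the factors from them.
We regard $R(G)$ as a probability space with the uniform distribution. A map $f$
on $V$ then defines the random variable $\hat f(u,v)=(f(u),f(v))$, and for
$J\subseteq T$ we put $Z_J=\hat\varphi_J$. Probability serves only as a language
for counting, and the algorithm is deterministic.

For nonempty $J\subseteq T$, count how often $\varphi_J$ takes each of its
values, and divide these counts by their greatest common divisor. Call the
resulting function $\mu_J$, and set
\[
G_J=(G/\varphi_J)[\mu_J].
\]
Algorithm \ref{alg:pfd} inserts the edges of $T$ one at a time. It keeps every
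block that is still independent of all the rest, and merges the other blocks with
the new edge.

\begin{algorithm}[ht]
\caption{PFD of connected digraphs w.r.t.\ $\boxtimes$}\label{alg:pfd}
\begin{algorithmic}[1]
\STATE \textbf{INPUT:} A connected digraph $G=(V,E)$ with $|V|\ge2$;
\STATE Compute $\skel(G/S)$, a spanning tree $T$ of it, and the labels
       $\varphi_e$, $e\in T$;\label{line:labels}
\STATE $\cP\gets\emptyset$;
\FOR{each $e\in T$}
  \STATE $D\gets\{e\}\cup\bigcup\cP$;
  \STATE $\cP'\gets\{J\in\cP\mid Z_J\text{ and }Z_{D\setminus J}\text{ are independent}\}$;
  \STATE $\cP\gets\cP'\cup\{D\setminus\bigcup\cP'\}$;
\ENDFOR
\STATE $\ell\gets|V|\big/\prod_{J\in\cP}|V(G_J)|$;
\STATE \textbf{OUTPUT:} $G_J$ for each $J\in\cP$, and $K_p$ for each prime factor
       $p$ of $\ell$, with multiplicity;
\end{algorithmic}
\end{algorithm}

We treat Line \ref{line:labels} in Section \ref{sec:construct}, relate
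independence to primality in Section \ref{sec:indep}, and prove the main theorem
in Section \ref{sec:main}. We write $n=|V|$ and $m=|E|$, and note that
$|R(G)|=n+m=O(m)$. As usual, arithmetic on integers of $O(\log n)$ bits takes
constant time.

\subsection{Algorithmic Construction of the Skeleton and the Labels}
\label{sec:construct}

\begin{prop}\label{prop:time}
The digraphs $G/S$ and $\skel(G/S)$ can be computed in $O(m\Delta)$ time, and all
labels in $O(nm)$ time.
\end{prop}

\begin{proof}
Sort the adjacency lists by bucket sort. Merging lists then yields the weight of
an edge in $O(\Delta)$ time, as a quotient of integers not exceeding $n^4$. By
\eqref{eq:w1}, the $S$-classes are the components formed by the edges of weight
$1$. One representative from each class induces a copy of $G/S$, whose weights we
compute in the same way. The possible witnesses of an edge $xy$ form the set
$N^+[x]\cap N^-[y]$, so one more merge decides its dispensability. Finally,
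breadth-first search from every vertex of $\skel(G/S)$ gives $T$ and $d$ in
$O(nm)$ time, and $\Delta<2n$.
\end{proof}

\subsection{Independence and Prime Factors}\label{sec:indep}

\begin{lem}\label{lem:split}
Let $f$ and $g$ be non-constant maps on the vertices of a digraph $H$ such that
$u\sim v$ if and only if $f(u)=f(v)$ and $g(u)=g(v)$. If $\hat f$ and $\hat g$
are independent on $R(H)$, then $H$ is not prime.
\end{lem}

\begin{proof}
Put $A=H/f$ and $B=H/g$. Then $R(A)$ and $R(B)$ are the sets of values of
$\hat f$ and $\hat g$. For $a\in V(A)$ and $b\in V(B)$, the set
$C(a,b)=f^{-1}(a)\cap g^{-1}(b)$ is empty or an $S$-class. Let $\mu(a,b)$ be its
size. All ordered pairs of its elements belong to $R(H)$, so independence gives
\[
\mu(a,b)^2=|R(H)|\cdot\Pr[\hat f=(a,a)]\cdot\Pr[\hat g=(b,b)]>0.
\]
Taking square roots shows that $\mu$ is a matrix of rank one with positive
integer entries. Let $\beta$ be one of its rows, divided by the greatest common
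divisor of that row. Every row is a multiple of $\beta$, and the multiplier is an
integer because the entries of $\beta$ have greatest common divisor $1$. Thus
$\mu(a,b)=\alpha(a)\beta(b)$ with positive integers $\alpha(a)$ and $\beta(b)$.

Again by independence, some pair of $R(H)$ leads from $C(a,b)$ to $C(a',b')$ if
and only if $a\to a'$ and $b\to b'$. Hence $H/S\cong A\boxtimes B$, and Lemma
\ref{lem:S} yields $H\cong(A\boxtimes B)[\mu]\cong A[\alpha]\boxtimes B[\beta]$.
Both factors have at least two vertices, as $f$ and $g$ are not constant.
\end{proof}

\begin{prop}\label{prop:factors}
Let $G=H_1\boxtimes\dots\boxtimes H_s$ be a PFD, and let $T_1,\dots,T_s$ be as in
Lemma \ref{lem:labels}.
\begin{enumerate}[(a)]
\item The variables $Z_{T_1},\dots,Z_{T_s}$ are mutually independent.
\item No $T_t$ is the disjoint union of nonempty sets $J,J'$ for which $Z_J$ and
  $Z_{J'}$ are independent.
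\item If $T_t=\emptyset$, then $H_t$ is complete of prime order. Otherwise
  $H_t\cong G_{T_t}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $(u,v)$ be uniform in $R(G)$. By \eqref{eq:prod}, the pairs $(u_t,v_t)$
are mutually independent and uniform in $R(H_t)$. By Lemma \ref{lem:labels},
$Z_{T_t}$ is a function of $(u_t,v_t)$.

(b) Given such sets, Lemma \ref{lem:labels} lets us write $\varphi_J(v)=f(v_t)$
and $\varphi_{J'}(v)=g(v_t)$, where $f$ and $g$ are non-constant maps whose pair
of values distinguishes exactly the $S$-classes of $H_t$. As $(u_t,v_t)$ is
uniform in $R(H_t)$, the variables $\hat f$ and $\hat g$ are independent. By
Lemma \ref{lem:split}, $H_t$ is not prime, a contradiction.

(c) If $T_t=\emptyset$, then $H_t$ has a single $S$-class by Lemma
\ref{lem:labels}, so it is complete. Its order is prime because
$K_{qr}\cong K_q\boxtimes K_r$.

Now let $J=T_t\ne\emptyset$. Lemma \ref{lem:labels} matches the values of
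$\varphi_J$ with the $S$-classes of $H_t$. This bijection is an isomorphism
$G/\varphi_J\cong H_t/S$, since $R(G)$ projects onto $R(H_t)$. The value matched
with a class $C$ is taken $|C|\cdot n/|V(H_t)|$ times. So $\mu_J$ assigns to it
the number $|C|/\gamma$, where $\gamma$ is the greatest common divisor of the
class sizes of $H_t$. By Lemma \ref{lem:S}, $H_t\cong K_\gamma\boxtimes G_J$.
Since $G_J$ has at least two vertices and $H_t$ is prime, $\gamma=1$.
\end{proof}

\subsection{Factoring Connected Digraphs w.r.t.\ $\boxtimes$}\label{sec:main}

\begin{thm}\label{thm:main}
The prime factors of a connected digraph $G=(V,E)$ with respect to the strong
product are unique up to order and isomorphism. Algorithm \ref{alg:pfd} computes
them in $O(|V||E|\log^2|V|)$ time, and hence within the bound \eqref{eq:old}.
\end{thm}

\begin{proof}
Fix any PFD $G=H_1\boxtimes\dots\boxtimes H_s$, with sets $T_t$ as in Lemma
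\ref{lem:labels}. At every stage, $\cP$ is a partition of the edges inserted so
far. We claim that the loop preserves two properties, both trivial at the start:
\begin{enumerate}[(i)]
\item the variables $Z_J$, $J\in\cP$, are mutually independent;
\item each block of $\cP$ is contained in some $T_t$.
\end{enumerate}
After a pass, every block but one lies in $\cP'$, and its variable is therefore
independent of all the others taken together. Splitting off these blocks one by
one gives (i).

For (ii), let the inserted edge $e$ belong to $T_t$, and consider an old block
$J\subseteq T_r$ with $r\ne t$. Divide $D\setminus J$ into
$J'=(D\cap T_r)\setminus J$ and $J''=D\setminus T_r$. The set $J'$ is a union of
old blocks, so $Z_J$ and $Z_{J'}$ are independent by (i). The pair $(Z_J,Z_{J'})$
is independent of $Z_{J''}$ by Proposition \ref{prop:factors}(a). Hence $Z_J$ is
independent of $Z_{D\setminus J}$, that is, $J\in\cP'$. So only blocks inside
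$T_t$ are merged with $e$, which proves (ii).

When the loop ends, each nonempty $T_t$ is a union of blocks by (ii). It is a
single block by (i) and Proposition \ref{prop:factors}(b). By Proposition
\ref{prop:factors}(c), the digraphs $G_J$, $J\in\cP$, are the factors $H_t$ with
$T_t\ne\emptyset$, and the remaining factors are complete of prime order. Counting
vertices shows that the product of these orders is $\ell$. Thus the output is
$H_1,\dots,H_s$, up to order and isomorphism. The same output serves for every
PFD, so uniqueness follows as well.

We turn to the running time. Line \ref{line:labels} takes $O(nm)$ time by
Proposition \ref{prop:time}. The variables $Z_J$, $J\in\cP$, are non-constant and
mutually independent, so $2^{|\cP|}\le|R(G)|\le n^2$ and $|\cP|=O(\log n)$. Store
each of them, and $Z_{\{e\}}$, as an array indexed by $R(G)$, with the values
renamed to integers between $1$ and $|R(G)|$. Radix sort combines $j$ such arrays
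into an array for their joint variable in $O(jm)$ time. To test two arrays $X,Y$
for independence, count values and check
$\Pr[X=x,Y=y]=\Pr[X=x]\Pr[Y=y]$ for the pairs $(x,y)$ that occur. This takes
$O(m)$ time. It suffices, because the right-hand sides for these pairs then
already sum to $1$. One pass thus takes $O(m\log^2n)$ time, and there are fewer
than $n$ passes.

Finally, the entries $Z_J(v,v)$ encode $\varphi_J$, so $G/\varphi_J$ and $\mu_J$
are found in $O(m+n\log n)$ time. Trial division factors $\ell\le n$ in $O(n)$
time. There are at most $\log_2n$ factors, and each can be written down in $O(m)$
time, being isomorphic to a subgraph of $G$.
\end{proof}

\begin{rem}
The algorithm also provides coordinates. By Lemmas \ref{lem:S} and
\ref{lem:labels}, the class $S(v)$ corresponds to the vertices of
$K_\ell\boxtimes(\boxtimes_{J\in\cP}G_J)$ lying over $(\varphi_J(v))_{J\in\cP}$.
Choosing any bijection for each class gives an isomorphism.
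\end{rem}

\begin{rem}
A small example shows how the test accounts for the sizes of the $S$-classes. Let
$P$ consist of the single edge $01$. In $P\boxtimes P$ the four Cartesian edges
have weight $1/4$ and the diagonal has weight $1/16$. The skeleton is the square,
each label encodes one coordinate, and the algorithm ends with two blocks. Now
let $G$ be the blow-up in which only $(0,0)$ is doubled. The skeleton of the
quotient is the same, but $|R(G)|=15$. The events ``both ends have first
coordinate $0$'' and ``both ends have second coordinate $0$'' contain $7$ pairs
each and share $4$. Since $4/15\ne(7/15)^2$, the blocks are merged and $G$ is
reported as prime.
\end{rem}

\section{Summary and Outlook}

We have proved that the PFD of a connected digraph with respect to the strong
product is unique and can be computed in $O(|V||E|\log^2|V|)$ time. The skeleton
rests on the two properties \eqref{eq:w1} and \eqref{eq:w2} of a single weight.
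One independence test then takes the place of the Cartesian factorization and of
both recombination steps.

Two limitations remain. For undirected graphs of bounded degree the algorithm of
\cite{HI14} is linear and hence faster than ours, so it is natural to ask whether
the labels can be grouped locally. Also, we used the reflexivity of $\to$
throughout, notably in \eqref{eq:w1}, Proposition \ref{prop:product} and Lemma
\ref{lem:split}. Extending the method to direct products of digraphs in which
loops may be missing would require substitutes for these steps.

\end{document}
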